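\documentclass[11pt]{amsart}

\usepackage{amssymb}

\def\RR{\mathbb{R}}
\def\PP{\mathbb{P}}
\def\PV{\mathrm{PV}\,}
\def\supp{\mathrm{supp}\,}
\def\eps{\varepsilon}
\def\one{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Non local fronts without truncation]{A short proof of the existence and uniqueness of non local combustion fronts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Mellet, Roquejoffre and Sire on combustion fronts for the fractional Laplacian. The profile and the speed come from one application of Schauder's theorem on the whole line.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The subject of this note is the combustion model
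$$u_t+(-\partial_{xx})^\alpha u=f(u)\quad\mbox{ in }\RR\times\RR,\qquad \alpha\in(1/2,1).$$
The reaction term has an ignition temperature $\theta\in(0,1)$:
\begin{equation}\label{eq:f}
\left\{
\begin{array}{l}
f:\RR\to\RR \mbox{ is continuous,}\\[3pt]
f>0\mbox{ in }(\theta,1)\mbox{ and }f=0\mbox{ elsewhere,}\\[3pt]
\mbox{the left derivative }f'(1)\mbox{ exists and is negative.}
\end{array}
\right.
\end{equation}
We do not assume that $f$ is Lipschitz, or monotone near $1$. We write $L=(-\partial_{xx})^\alpha$ for the operator with symbol $|\xi|^{2\alpha}$, that is,
\begin{equation}\label{eq:L}
Lu(x)=c_\alpha\,\PV\int_\RR\frac{u(x)-u(y)}{|x-y|^{1+2\alpha}}\,dy,
\qquad c_\alpha=\frac{\Gamma(1+2\alpha)\sin\alpha\pi}{\pi},
\end{equation}
and we set $A=c_\alpha/(2\alpha)$.

\medskip

Solutions of the form $\phi(x+ct)$ joining $0$ to $1$ lead to the problem
\begin{equation}\label{eq:TW}
\left\{
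\begin{array}{l}
L\phi+c\,\phi'=f(\phi)\quad\mbox{ in }\RR,\\[3pt]
\phi(-\infty)=0,\qquad\phi(+\infty)=1.
\end{array}
\right.
\end{equation}
Equations are understood pointwise: at every point the derivative and the principal value exist and the equality holds. A solution $(\phi,c)$ of \eqref{eq:TW} is called a \emph{front}.

For $\alpha=1$ the theory is classical (see \cite{BNS}). Our aim is a simple proof of its fractional counterpart, the main theorem of Mellet, Roquejoffre and Sire \cite{MRS}:

\begin{theorem}\label{thm:main}
Let $\alpha\in(1/2,1)$ and let $f$ satisfy \eqref{eq:f}. There is exactly one front $(\phi_0,c_0)$ with $\phi_0(0)=\theta$. Its speed $c_0$ is positive and its profile $\phi_0$ is strictly increasing.
\end{theorem}

In \cite{MRS} the second line of \eqref{eq:f} is written ``$f\geq0$ and $\supp f=[\theta,1]$''. Positivity in $(\theta,1)$ is what the proof there uses, and the statement is false without it (Remark \ref{rem:zero}).

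The bounds at $-\infty$ of \cite[Theorem 1.2]{MRS} also follow quickly, in a sharp form:

\begin{theorem}\label{thm:asymp}
The front of Theorem \ref{thm:main} satisfies $\phi_0'>0$ in $(-\infty,0)$ and, as $x\to-\infty$,
$$\phi_0'(x)\sim\frac{A}{c_0\,|x|^{2\alpha}},\qquad
\phi_0(x)\sim\frac{A}{(2\alpha-1)\,c_0\,|x|^{2\alpha-1}}.$$
\end{theorem}

The constant in the second formula appears in \cite{FQ} for monostable fronts and in \cite{BPQ} for the operator $L-\partial_{xx}$.

\medskip

The earlier constructions proceed by approximation. In \cite{MRS}, and after it in \cite{GH,BPQ}, one solves nonlinear Dirichlet problems on bounded intervals, bounds their speeds with power-like barriers, passes to the limit by elliptic estimates, and shows that the limit is not degenerate. Chmaj \cite{Ch} and Bouin--Coville \cite{BC} approximate the kernel instead, and start from existence theorems for integrable kernels. The paper \cite{BC} covers much more general operators, with $f\in C^1$.

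The proof below has no approximate problem, and uses neither elliptic regularity nor explicit barriers. We apply Schauder's theorem once, to an explicit map on monotone functions, and the law of large numbers supplies the only super-solution needed. Several ingredients are borrowed. Schauder's theorem for the resolvent form of a front equation is a standard tool when the speed is prescribed \cite{Ma}. Tying the speed to the value of the profile at the origin goes back to \cite{BNS}, and the super-solution comes from Lindley's equation in queueing theory \cite{Li}. What we add is the map \eqref{eq:T}, which selects the speed, excludes the trivial solution and enforces monotonicity all at once.

Uniqueness on the line is stated without proof in the arXiv version of \cite{MRS}. We prove it by the sliding method of Berestycki--Nirenberg \cite{BN}, with a dilation that makes up for the lack of monotonicity of $f$ near $1$.

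\section{A fixed point problem on the line}\label{sec:exist}

This section contains the whole existence proof.

\begin{proposition}\label{prop:exist}
Under \eqref{eq:f}, there is a front $(\phi,c)$ such that $\phi$ is non-decreasing and $c=\int_\RR f(\phi)\,dx>0$.
\end{proposition}

Two observations are used throughout. First, if a bounded function $u$ touches a bounded function $U$ from below at $x$ (that is, $u\leq U$ in $\RR$ and $u(x)=U(x)$), then by \eqref{eq:L}
\begin{equation}\label{eq:touch}
u'(x)=U'(x),\qquad Lu(x)\geq LU(x),\ \mbox{ with equality only if $u=U$ a.e.,}
\end{equation}
whenever these quantities exist. In particular every front satisfies $0<\phi<1$, because the equation cannot hold at a global extremum where $f(\phi)=0$.

Second, for $k>0$, the pair $(\phi,c)$ is a front for $f$ if and only if $(\phi(k\,\cdot),k^{2\alpha-1}c)$ is a front for $k^{2\alpha}f$. We are therefore free to multiply $f$ by a positive constant.

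\subsection{Construction of the resolvent and of a super-solution}
Let $p_t(x)=t^{-\frac1{2\alpha}}p(t^{-\frac1{2\alpha}}x)$ be the function with Fourier transform $e^{-t|\xi|^{2\alpha}}$. We quote two standard linear facts (see \cite[Section 2 and Theorem 1.1]{Kw}).
\begin{itemize}
\item[(a)] The function $p$ is a smooth probability density, and $p(x)\sim c_\alpha|x|^{-1-2\alpha}$ at infinity. It is a mixture of centered Gaussians, hence positive, even, and decreasing in $(0,\infty)$.
\item[(b)] If $v$ is bounded and uniformly continuous and $(v-p_t*v)/t$ converges uniformly as $t\to0$, then the principal value $Lv$ exists everywhere and equals the limit.
\end{itemize}
For $c\in\RR$ we define
$$K_c(x)=\int_0^\infty e^{-t}\,p_t(x-ct)\,dt .$$

\begin{lemma}\label{lem:K}
$K_c$ is a probability density with finite first moment and mean $c$. It depends continuously on $c$ in $L^1$, and $\|K_c'\|_{L^1}\leq\Lambda$ with $\Lambda$ independent of $c$. If $h$ is continuous with finite limits at $\pm\infty$, then $v=K_c*h$ is the unique solution of
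$$Lv+c\,v'+v=h,\qquad v(\pm\infty)=h(\pm\infty).$$
\end{lemma}

\begin{lemma}\label{lem:B}
For every $c_*>0$ there is a non-decreasing $B:\RR\to[0,1]$ such that $B(-\infty)=0$, $B=1$ in $[0,\infty)$, and $K_c*B\leq B$ for all $c\geq c_*$. Moreover $K_c*B(0)\to0$ as $c\to+\infty$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:K}]
Since $2\alpha>1$, the density $p$ has a finite first moment and
$$\Lambda:=\int_0^\infty e^{-t}\|p_t'\|_{L^1}\,dt=2p(0)\int_0^\infty e^{-t}\,t^{-\frac1{2\alpha}}\,dt<\infty .$$
Together with the continuity of translations in $L^1$, this gives the properties of $K_c$. It follows that $v$ has the same limits as $h$, and that $v$ and $v'=K_c'*h$ are bounded and uniformly continuous.

Now $v=\int_0^\infty e^{-t}Q_th\,dt$ for the semigroup $Q_th=p_t*h(\cdot-ct)$, so $(v-Q_tv)/t\to h-v$ uniformly as $t\to0$. Hence
$$\frac{v-p_t*v}{t}=\frac{v-Q_tv}{t}-p_t*\frac{v-v(\cdot-ct)}{t}\longrightarrow h-v-c\,v'$$
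uniformly, and (b) gives the equation. The difference of two solutions vanishes at $\pm\infty$ and, by \eqref{eq:touch}, has neither a positive maximum nor a negative minimum.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:B}]
Let $S_0=0,S_1,S_2,\dots$ be the random walk whose steps have density $K_{c_*}$. The steps have positive mean, so $\inf_nS_n$ is almost surely finite by the strong law of large numbers. Thus
$$B(x)=\PP\Big(\inf_{n\geq0}S_n\leq x\Big)$$
is non-decreasing, vanishes at $-\infty$ and equals $1$ in $[0,\infty)$. Conditioning on the first step gives
$$K_{c_*}*B(x)=\PP\Big(\inf_{n\geq1}S_n\leq x\Big)\leq B(x).$$
Finally, $K_c*B(x)=\int_0^\infty e^{-t}(p_t*B)(x-ct)\,dt$ is non-increasing in $c$ and tends to $0$ as $c\to+\infty$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:exist}}
Set $g(u)=u+f(u)$. By \eqref{eq:f}, the ratio $f(u)/(1-u)$ is bounded in $[0,1)$. After multiplying $f$ by a constant, we may thus assume that $g$ maps $[0,1]$ into itself. Let
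$$c_*=\frac1{2\Lambda}\int_0^1f(u)\,du,$$
let $B$ be given by Lemma \ref{lem:B}, and fix $M>0$ such that $K_c*B(0)<\theta$ for all $c\geq M\theta/2$. The set
$$X=\{u:\RR\to\RR\ \mbox{ non-decreasing and $\Lambda$-Lipschitz},\ 0\leq u\leq B\}$$
is nonempty, convex, and compact for locally uniform convergence. To $u\in X$ we attach a speed and a source,
$$c=c_*+M\big(u(0)-\tfrac\theta2\big)_+,\qquad s=\big(\tfrac\theta2-u(0)\big)_+,$$
and we define
\begin{equation}\label{eq:T}
h=\min\{g(u)+s,\,B\},\qquad v=K_c*h,\qquad Tu(x)=\sup_{y\leq x}v(y).
\end{equation}
In words, a profile that is too hot at the origin is pushed to the right, and one that is too cold is heated.

By the two lemmas, $v$ is $\Lambda$-Lipschitz and $0\leq v\leq K_c*B\leq B$. Hence $Tu\in X$. If $u_n\to u$ in $X$, then $h_n\to h$ pointwise and $K_{c_n}\to K_c$ in $L^1$, so $v_n\to v$ pointwise. The bounds just stated make this convergence uniform on every half-line $(-\infty,x]$, so $T$ is continuous. By the Schauder--Tychonoff theorem, there is $u\in X$ with $Tu=u$.

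We claim that $(u,c)$ is a front. We have $u(-\infty)=0$, and we put $\ell=u(+\infty)\leq1$. Letting $x\to+\infty$ in $u\geq v$ gives
\begin{equation}\label{eq:ell}
\ell\geq\min\{\ell+f(\ell)+s,\,1\}.
\end{equation}
Also $\int_\RR(u(x)-u(x-y))\,dx=y\ell$, with an integrand of constant sign. Fubini's theorem therefore gives
\begin{equation}\label{eq:flux}
\int_\RR(u-K_c*u)\,dx=c\,\ell .
\end{equation}

\medskip
\noindent{\bf Step 1: $h\geq g(u)$.}
If $u(0)\geq\theta$, then $c\geq M\theta/2$ and $u(0)=Tu(0)\leq K_c*B(0)<\theta$, which is absurd. So $u(0)<\theta$, and $g(u)=u\leq B$ in $(-\infty,0)$. In $[0,\infty)$ we have $g(u)\leq1=B$. Thus $h\geq g(u)$, with equality if $s=0$.

\medskip
\noindent{\bf Step 2: $s=0$.}
Otherwise $c=c_*$, and $\ell=1$ by \eqref{eq:ell}. Step 1 gives $u\geq v\geq K_c*u+K_c*f(u)$. Then \eqref{eq:flux} yields the contradiction
$$c_*\geq\int_\RR f(u)\,dx\geq\frac1\Lambda\int_\RR f(u)\,u'\,dx=2c_* .$$
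Hence $s=0$. It follows that $h=g(u)$, that $\ell\geq u(0)\geq\theta/2$ and, by \eqref{eq:ell}, that $f(\ell)=0$. Lemma \ref{lem:K} now gives
\begin{equation}\label{eq:v}
Lv+c\,v'+v=g(u),\qquad v(-\infty)=0,\quad v(+\infty)=\ell .
\end{equation}

\medskip
\noindent{\bf Step 3: $u=v$.}
The function $u-v\geq0$ vanishes at $\pm\infty$. Suppose that it has a maximum $m>0$, at a point $b$. Since $v(-\infty)=0$, the supremum $u(b)=\sup_{y\leq b}v(y)$ is attained at some $a<b$, and then $u(a)=v(a)=u(b)$. Let $w(x)=v(x)-v(x+b-a)$. For all $x$,
$$w(x)\leq (u-v)(x+b-a)\leq m=w(a).$$
So $w$ has a global maximum at $a$, and \eqref{eq:touch} and \eqref{eq:v} give the contradiction
$$m\leq(Lw+c\,w'+w)(a)=g(u(a))-g(u(b))=0 .$$

\medskip
By \eqref{eq:v}, we now have $Lu+c\,u'=f(u)$. Moreover $u-K_c*u=K_c*f(u)$, so \eqref{eq:flux} reads $\int_\RR f(u)\,dx=c\,\ell>0$. This forces $\ell>\theta$, and $f(\ell)=0$ then gives $\ell=1$.\qed

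\section{Proof of Theorem \ref{thm:main}}

Let $(\phi_0,c_0)$ be the front of Proposition \ref{prop:exist}, translated so that $\phi_0(0)=\theta$. If $\phi_0(x)=\phi_0(x+\tau)$ for some $x$ and some $\tau>0$, then $\phi_0$ touches $\phi_0(\cdot+\tau)$ from below. By the equation and \eqref{eq:touch}, $\phi_0$ is then periodic, which is absurd. So $\phi_0$ is strictly increasing, and the theorem reduces to the following statement.

\begin{proposition}\label{prop:unique}
Every front has speed $c_0$, and its profile is a translate of $\phi_0$.
\end{proposition}

We now normalize $f$ so that $f'(1)=-1$. The proof slides one front below a perturbation $\Phi_\delta$ of the other. If $f$ is non-increasing near $1$, for instance if $f\in C^1([0,1])$, one can take $\Phi_\delta=\phi+\delta$ and skip the next two lemmas. We prove them after the proposition.

\begin{lemma}\label{lem:tail}
Every front $(\phi,c)$ satisfies $1-\phi(x)\sim Ax^{-2\alpha}$ and $\phi'(x)=o(x^{-2\alpha})$ as $x\to+\infty$. Consequently $L\phi(x)\sim Ax^{-2\alpha}$.
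\end{lemma}

\begin{lemma}\label{lem:Phi}
Let $(\phi,c)$ be a front. For $\delta\in(0,\theta)$, set $k=1/(1-\delta)$ and
$$\Phi_\delta(x)=\left\{
\begin{array}{ll}
\phi(x)+\delta/2&\mbox{ if }x<0,\\[2pt]
\phi(kx)&\mbox{ if }x\geq0.
\end{array}\right.$$
There is $R>0$, independent of $\delta$, such that $L\Phi_\delta+c\,\Phi_\delta'\geq f(\Phi_\delta)$ for $|x|\geq R$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:unique}]
Consider $(\phi_0,c_0)$ and any other front. Name them $(\phi,c)$ and $(\psi,\tilde c)$, in such an order that $c\leq\tilde c$. Since $\Phi_\delta$ is lower semicontinuous, the nonempty set
$$E=\{(x,y)\in\RR^2:\ \psi(y)\geq\Phi_\delta(x)\}$$
is closed. Let $(x_n,y_n)$ be a minimizing sequence for $y-x$ in $E$, so that $y_n\leq x_n+C$. As $\inf\Phi_\delta>0$, the sequence $y_n$ is bounded below, and hence so is $x_n$. If $x_n\to+\infty$ along a subsequence, then $1-\psi(y_n)\leq1-\phi(kx_n)$ forces $y_n\to+\infty$, and Lemma \ref{lem:tail} gives $\liminf y_n/x_n\geq k>1$. This is impossible.

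So $y-x$ attains its minimum $\tau_\delta$ in $E$, at a point $(x_\delta,y_\delta)$. We have $\psi(\cdot+\tau)<\Phi_\delta$ for all $\tau<\tau_\delta$, so $\psi(\cdot+\tau_\delta)$ touches $\Phi_\delta$ from below at $x_\delta$.

Suppose that $|x_\delta|\geq R$. Then $\psi'(y_\delta)=\Phi_\delta'(x_\delta)$, and this number is non-negative because one of the two fronts is monotone. Since $\psi(-\infty)<\Phi_\delta(-\infty)$, \eqref{eq:touch} and Lemma \ref{lem:Phi} give
$$f(\psi(y_\delta))=(L\psi+\tilde c\,\psi')(y_\delta)>(L\Phi_\delta+c\,\Phi_\delta')(x_\delta)\geq f(\Phi_\delta(x_\delta)),$$
although $\psi(y_\delta)=\Phi_\delta(x_\delta)$. Hence $|x_\delta|<R$.

Now let $\delta\to0$. Then $\Phi_\delta\to\phi$ locally uniformly, so $\psi(y_\delta)$ stays in a compact subset of $(0,1)$ and $y_\delta$ stays bounded. Along a subsequence, $x_\delta\to x$ and $\tau_\delta\to\tau$, and $\psi(\cdot+\tau)$ touches $\phi$ from below at $x$. The two equations give
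$$L\psi(x+\tau)-L\phi(x)=(c-\tilde c)\,\phi'(x)\leq0 .$$
By \eqref{eq:touch} we get $\psi(\cdot+\tau)\equiv\phi$, and then $c=\tilde c$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:tail}]
Write $K=K_c$, $z=1-\phi$ and $r=z-f(\phi)$. Lemma \ref{lem:K} gives $z=K*r$. We have $r(-\infty)=1$, and $r=o(z)$ at $+\infty$ because $f'(1)=-1$.

By (a), $x^{2\alpha}\int_{x-ct}^\infty p_t$ tends to $At$ as $x\to+\infty$. It is at most $Ct$ if $x\geq2|c|t$, and at most $(2|c|t)^{2\alpha}$ otherwise. By dominated convergence,
\begin{equation}\label{eq:Ktail}
K*\one_{(-\infty,0)}(x)=\int_x^\infty K\sim Ax^{-2\alpha}\qquad\mbox{ as }x\to+\infty.
\end{equation}
Let $\omega(x)=(1+x_+)^{-2\alpha}$. Then, for some $C_0\geq1$,
$$K*\omega(x)\leq\omega(x/2)+\int_{x/2}^\infty K\leq C_0\,\omega(x).$$
Choose $C$ such that $|r|\leq z/(2C_0)+C\omega$ in $\RR$. Starting from $z\leq1$ and using $z=K*r$, we find by induction that $z\leq(2C_0)^{-n}+2CC_0\,\omega$ for all $n$. Hence $z/\omega$ is bounded. Therefore $r/\omega$ is bounded, and it tends to $0$ at $+\infty$.

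For each $\eps>0$ there is thus $N$ such that $|r-\one_{(-\infty,0)}|\leq\eps\omega+N\one_{[-N,N]}$. Convolving with $K$ and using \eqref{eq:Ktail}, we obtain
$$\Big|z(x)-\int_x^\infty K\Big|\leq\eps C_0\,\omega(x)+N\int_{x-N}^{x+N}K=(\eps C_0+o(1))\,x^{-2\alpha}.$$
So $z\sim Ax^{-2\alpha}$.

Next, $\int|y|^{2\alpha}|p'|\,dy=2\alpha\int|y|^{2\alpha-1}p\,dy<\infty$ by (a). The definition of $K$ then shows that $(1+|y|)^{2\alpha}K'(y)$ is integrable. Since $\omega(x-y)\leq(1+|y|)^{2\alpha}\omega(x)$, dominated convergence gives
$$\frac{z'(x)}{\omega(x)}=\int_\RR K'(y)\,\frac{r(x-y)}{\omega(x)}\,dy\longrightarrow0\qquad\mbox{ as }x\to+\infty.$$
The last assertion follows from $L\phi=f(\phi)-c\,\phi'$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:Phi}]
All the terms $o(\cdot)$ below are uniform in $\delta$. Let $q\geq0$ be bounded and continuous, with $q(+\infty)=0$. For $\rho>0$, substituting $y/k$ for $y$ in the term containing $q(ky)$ and using $\rho+y/k\leq\rho+y$, we get
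$$I_q(\rho):=c_\alpha\int_0^\infty\frac{q(y)-q(ky)}{(\rho+y)^{1+2\alpha}}\,dy
\leq\delta\,c_\alpha\int_0^\infty\frac{q(y)\,dy}{(\rho+y)^{1+2\alpha}}=\delta\,o(\rho^{-2\alpha})$$
as $\rho\to\infty$.

For $x<0$, we compare $\Phi_\delta$ with $\phi+\delta/2$ in \eqref{eq:L}. With $q=1-\phi$, this gives
$$L\Phi_\delta(x)+c\,\Phi_\delta'(x)=f(\phi(x))+\frac{\delta A}{2}|x|^{-2\alpha}-I_q(|x|).$$
For $x\leq-R$ with $R$ large, the right-hand side is positive, while $\Phi_\delta(x)\leq\theta$ and so $f(\Phi_\delta(x))=0$.

For $x>0$, we compare $\Phi_\delta$ with $\phi(k\,\cdot)$. With $q(y)=\phi(-y)$, this gives
\begin{multline*}
L\Phi_\delta(x)+c\,\Phi_\delta'(x)-f(\Phi_\delta(x))\\
=(k^{2\alpha}-1)(L\phi)(kx)+(k-1)\,c\,\phi'(kx)-\frac{\delta A}{2}x^{-2\alpha}-I_q(x).
\end{multline*}
By Lemma \ref{lem:tail} and $0<k-1\leq k^{2\alpha}-1$, the first two terms on the right add up to $(1-k^{-2\alpha})(A+o(1))x^{-2\alpha}$. Since $1-k^{-2\alpha}\geq\delta$, the right-hand side is at least $\delta\,(A/2+o(1))\,x^{-2\alpha}$, which is positive for large $x$.
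\end{proof}

Theorem \ref{thm:main} is proved. The next remark only serves to justify our reading of the hypothesis.

\begin{remark}\label{rem:zero}
If $f$ may vanish at a point $\sigma\in(\theta,1)$, there may be no front. Take $f(u)=((u-\theta)(\sigma-u))_+$ for $u\leq\sigma$. After rescaling, Theorem \ref{thm:main} gives an increasing solution $(\phi_1,c_1)$ joining $0$ to $\sigma$, with $c_1>0$ and $\phi_1'=K_{c_1}*(\phi_1+f(\phi_1))'>0$. The function $U(x)=\sigma+\phi_1(x/2)/\sigma$ increases from $\sigma$ to $\sigma+1$, and
$$\sigma\,(LU+c_1U')(x)=\big[2^{-2\alpha}f(\phi_1)+(2^{-1}-2^{-2\alpha})\,c_1\phi_1'\big](x/2)>0 .$$
We can therefore extend $f$ continuously so that $f>0$ in $(\sigma,1)$, $f=0$ in $[1,\infty)$, $f'(1)<0$ and $f(U)<LU+c_1U'$.

Suppose that $(\phi,c)$ is a front. Some translate of $\phi$ touches $U$ from below, so $c<c_1$ by \eqref{eq:touch}. For $0<\delta<\theta/2$, some translate $\psi$ of $\phi_1$ touches $\phi+\delta$ from below. At the contact point, \eqref{eq:touch} gives $f(\psi)>f(\phi)\geq0$, so $\psi=\phi+\delta\in(\theta,\sigma)$ there. This bounds the contact points and, together with $\psi\leq\phi+\theta/2$, the translations. Letting $\delta\to0$, we find a translate $\psi$ of $\phi_1$ that touches $\phi$ from below. At that point $\psi=\phi$ and again $f(\psi)>f(\phi)$, which is absurd.
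\end{remark}

\section{Asymptotic behavior}

It remains to prove Theorem \ref{thm:asymp}. The function $F=f(\phi_0)\geq0$ is supported in $[0,\infty)$ and has integral $c_0$. Thus $\widehat F(\xi)=\int_0^\infty e^{-i\xi y}F(y)\,dy$ is bounded and continuous in $\{\mathrm{Im}\,\xi\leq0\}$, and holomorphic inside. Lemma \ref{lem:K} gives $\phi_0'=K_{c_0}*\phi_0'+K_{c_0}'*F$, and $\widehat{K_{c_0}}(\xi)=(1+|\xi|^{2\alpha}+ic_0\xi)^{-1}$. Hence
$$\widehat{\phi_0'}(\xi)=\frac{\widehat F(\xi)}{c_0-i\xi^{2\alpha-1}}\qquad\mbox{ for }\xi>0 .$$
Since $\phi_0'$ is real, continuous and integrable,
$$\phi_0'(x)=\lim_{\eta\downarrow0}\frac1\pi\,\mathrm{Re}\int_0^\infty e^{(ix-\eta)\xi}\,\frac{\widehat F(\xi)}{c_0-i\xi^{2\alpha-1}}\,d\xi .$$

Let $x<0$. In the quadrant $-\pi/2\leq\arg\xi\leq0$, the first factor decays exponentially and the denominator has modulus at least $c_0\sin\alpha\pi$. We may therefore rotate the path to $\xi=-it$, $t>0$, and then let $\eta\to0$. The result is
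$$\phi_0'(x)=\frac{\sin\alpha\pi}{\pi}\int_0^\infty e^{-|x|t}\,
\frac{t^{2\alpha-1}\,\widehat F(-it)}{|c_0+e^{-i\alpha\pi}t^{2\alpha-1}|^2}\,dt>0 .$$
We replace $t$ by $t/|x|$ and use $\widehat F(0)=c_0$. By dominated convergence,
$$\lim_{x\to-\infty}|x|^{2\alpha}\phi_0'(x)=\frac{\Gamma(2\alpha)\sin\alpha\pi}{\pi\,c_0}=\frac A{c_0}.$$
Integrating from $-\infty$ gives the behavior of $\phi_0$.\qed

\end{document}
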